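\documentclass[tbtags]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\dto{\overset{\mathrm{d}}{\to}}
\newcommand\E{\mathbf E}
\newcommand\PP{\mathbf P}
\newcommand\Var{\mathbf{Var}}
\newcommand\Cov{\mathbf{Cov}}

\begin{document}

\title{The external length of Kingman's coalescent,\\ read off a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Janson and Kersting that the total
external length of Kingman's coalescent is asymptotically normal. Write $n$
independent uniform random numbers around a circle. Up to an affine change
and a mean error of order $n^{-1/2}$, the external length is the sum of
$1/\max(u,v)$ over all pairs $u,v$ of neighbours. Lindeberg's theorem then
finishes the proof. The circle also shows in a few lines that the urn of
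Janson and Kersting is reversible in time.
\end{abstract}

\section{Introduction and results}

The purpose of this note is an elementary proof of the central limit theorem
for the total length $L_n$ of the external branches in Kingman's coalescent
with $n$ leaves.

Let $n\ge3$. The coalescent of Kingman (1982) is built from a chain of
partitions $\pi_n,\ldots,\pi_1$ of $\{1,\ldots,n\}$ and, independently of
it, times $0=T_n<\cdots<T_1$. The chain starts from the singletons. At time
$T_k$ a uniformly chosen pair of blocks of $\pi_{k+1}$ is united to give
$\pi_k$; we call this the merger at level $k$. The waiting times
$T_{k-1}-T_k$, $2\le k\le n$, are independent and exponential with rates
$\binom k2$. The external branch of leaf $j$ ends with the first merger
involving $j$. Writing $\rho(j):=\max\{k\ge1:\{j\}\notin\pi_k\}$ for the level
of this merger, we have
\[ L_n:=\sum_{j=1}^n T_{\rho(j)}\ . \]

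In population genetics $L_n$ governs the number of mutations seen in just one
member of a sample. For this reason Fu and Li (1993) studied its mean and
variance. The limit law was found by Janson and Kersting (2011), and Dahmer
and Kersting (2015) built on it to treat internal branches. It reads as
follows.

\begin{theorem}[Janson and Kersting]\label{T1}
As $n\to\infty$,
\[ \frac12\sqrt{\frac n{\log n}}\,\bigl(L_n-2\bigr)\ \dto\ N(0,1)\ . \]
\end{theorem}

The original proof encodes the external branches by an urn, computes the
covariances of the urn and shows that it is reversible. It then couples the
reversed chain to independent Bernoulli variables and treats three ranges of
levels separately. (It also yields finer results on these ranges, which we do
not pursue.) We replace all this by a single comparison, made for all levels
at once.

Let $\xi_1,\ldots,\xi_n$ be independent and uniform on $(0,1)$, put
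$\xi_0:=\xi_n$, and define
\[ Y_i:=\frac1{\xi_{i-1}\vee\xi_i}\ ,\quad 1\le i\le n\ , \]
where $\vee$ denotes the maximum. Then $\PP(Y_i>x)=x^{-2}$ for $x\ge1$, and
$\E(Y_i)=2$.

\begin{theorem}\label{T2}
The coalescent and $\xi_1,\ldots,\xi_n$ can be constructed on one probability
space in such a way that
\[ \E\,\Bigl|L_n-2-\frac2n\sum_{i=1}^n(Y_i-2)\Bigr|\le\frac{16}{\sqrt{n-1}}\ . \]
\end{theorem}

The $Y_i$ have infinite variance, but only neighbours are dependent, and the
product of two neighbours is integrable. This is enough to make their sum
behave as if they were independent.

\begin{proposition}\label{P3}
As $n\to\infty$,
\[ \frac1{\sqrt{n\log n}}\sum_{i=1}^n(Y_i-2)\ \dto\ N(0,1)\ . \]
\end{proposition}

Theorem \ref{T1} follows at once. Indeed, by Theorem \ref{T2} the left-hand
sides in Theorem \ref{T1} and Proposition \ref{P3} differ in $L^1$ by
$O\bigl((\log n)^{-1/2}\bigr)$.

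Several ingredients of our argument are known. The coding of ranked plane
trees by permutations is classical, and Disanto and Wiehe (2020) and Disanto
and Fuchs (2022) applied it to external branches. Aldous (1999) constructs the
coalescent by deleting cut points from an interval. Independent heights
distributed like $1/\xi_i-1$ describe the genealogy of a critical branching
process, see Popovic (2004) and Aldous and Popovic (2005). Gernhard (2008)
showed that, with a uniform prior on the age of that process, its expected
branching times agree up to scale with Kingman's. Achaz, Delaporte and Lambert
(2014) deduced that the expected frequency spectra agree too. Formula
\eqref{means} below is a version of Gernhard's identity.

The closest work is that of Schweinsberg and Shuai (2023). For a critical
birth and death process they write an external branch as the minimum of two
neighbouring heights, approximate the heights by independent ones, and prove
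a central limit theorem which they present as an analogue of the one for
Kingman's coalescent. Proposition \ref{P3} is a statement of the same kind,
and we prove it by truncation and the blocking device of Hoeffding and Robbins
(1948). The step that appears to be new is Theorem \ref{T2}, which brings
Kingman's coalescent itself within reach of this approach. None of the results
just mentioned is assumed below.

In Section \ref{S2} we place the coalescent on a circle. As a by-product we
obtain the second main result of Janson and Kersting, the reversibility of
their urn. Theorem \ref{T2} is proved in Section \ref{S3} and Proposition
\ref{P3} in Section \ref{S4}.

\section{The circle model}\label{S2}

Arrange $n$ seats clockwise around a circle, with a wall between any two
neighbours. The wall following seat $i$ carries the number $\sigma_i$, where
$(\sigma_1,\ldots,\sigma_n)$ is a uniform random permutation of
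$\{0,\ldots,n-1\}$ and $\sigma_0:=\sigma_n$. Independently, assign the leaves
$1,\ldots,n$ to the seats uniformly at random.

Now remove the walls numbered $n-1,n-2,\ldots,1$, in this order. When the
walls $0,\ldots,k-1$ are left, they divide the circle into $k$ compartments.
Let $\pi_k$ be the resulting partition of the leaves.

\begin{proposition}\label{P4}
The chain $\pi_n,\ldots,\pi_1$ has the same law as in Kingman's coalescent.
The external branch of the leaf on seat $i$ ends at level
$\rho_i:=\sigma_{i-1}\vee\sigma_i$, and
\begin{equation}\label{rho}
 \PP(\rho_i=k)=k\Big/\binom n2\ ,\quad 1\le k\le n-1\ .
\end{equation}
\end{proposition}

\begin{proof}
Cut the circle at wall $0$. This gives a row of the $n$ leaves, separated by
the walls $1,\ldots,n-1$, and all $n!\,(n-1)!$ such rows are equally likely.

Fix a possible chain of partitions. The rows producing it are those assembled
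as follows. Start with the single leaves as pieces. For $k=n-1,\ldots,1$ take
the two pieces belonging to the blocks that merge at level $k$, and join them
with wall $k$ in between. The only freedom is which piece goes to the left, so
there are exactly $2^{n-1}$ such rows. Hence the chain has probability
\[ \frac{2^{n-1}}{n!\,(n-1)!}=\prod_{k=2}^n\binom k2^{-1}\ , \]
as it has in the coalescent.

A leaf stays alone until the first of its two walls is removed, and this is
the one with the larger number. Finally, $\{\sigma_{i-1},\sigma_i\}$ is a
uniform two-element subset of $\{0,\ldots,n-1\}$, and $k$ of these subsets have
maximum $k$.
\end{proof}

This is all that we need for Theorem \ref{T1}, but the model also explains
the symmetry of the urn. The urn starts with $n$ black balls. In each step two
random balls are exchanged for one red ball, until in step $n$ the final ball
is taken out. Regard singletons as black balls and larger blocks as red ones.
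Then the number of red balls after $n-k$ steps is the number $V_k$ of blocks of
$\pi_k$ with more than one element, where $V_0:=0$.

\begin{theorem}[Janson and Kersting]\label{T5}
The sequence $(V_k)_{0\le k\le n}$ has the same law as
$(V_{n-k})_{0\le k\le n}$.
\end{theorem}

\begin{proof}
Seat $i$ is the first seat of a compartment of $\pi_k$ if and only if
$\sigma_{i-1}<k$. This compartment has a second seat if and only if
$\sigma_i\ge k$. Thus, for $0\le k\le n$,
\[ V_k=\#\{i:\sigma_{i-1}<k\le\sigma_i\}=\#\{i:\sigma_i<k\le\sigma_{i-1}\}\ , \]
since around a circle each level is crossed equally often upwards and
downwards. Replacing every $\sigma_i$ by $n-1-\sigma_i$ preserves the law of
$\sigma$ and turns the first expression for $V_k$ into the second expression
for $V_{n-k}$.
\end{proof}

In other words, $V_k$ counts the runs in a randomly evolving cyclic string of
zeros and ones. Such processes were studied by Janson (2009).

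\section{Proof of Theorem \ref{T2}}\label{S3}

Take $(\xi_i)$, the times $(T_k)$ and the seating independent, and number the
walls by the ranks $\sigma_i:=\#\{1\le j\le n:\xi_j<\xi_i\}$. Then $\sigma$ is a
uniform permutation, independent of the order statistics
$\xi_{(0)}<\cdots<\xi_{(n-1)}$, which we index from $0$. By Proposition
\ref{P4} we have constructed a Kingman coalescent. Put
\[ S_k:=\frac2n\Bigl(\frac1{\xi_{(k)}}-1\Bigr)\ ,\quad 1\le k\le n-1\ . \]
Since $\xi_{i-1}\vee\xi_i=\xi_{(\rho_i)}$, the two quantities to be compared are
\begin{equation}\label{sums}
 L_n=\sum_{i=1}^nT_{\rho_i}\qquad\text{and}\qquad
 2+\frac2n\sum_{i=1}^n(Y_i-2)=\sum_{i=1}^nS_{\rho_i}\ .
\end{equation}

The variable $\xi_{(k)}$ has the $\mathrm{Beta}(k+1,n-k)$ distribution, so
\[ \E\bigl(\xi_{(k)}^{-1}\bigr)=\frac nk\quad(k\ge1)\ ,\qquad
   \E\bigl(\xi_{(k)}^{-2}\bigr)=\frac{n(n-1)}{k(k-1)}\quad(k\ge2)\ . \]
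Therefore $S_k$ and $T_k$ have the same mean,
\begin{equation}\label{means}
 \E(S_k)=\frac2k-\frac2n=\sum_{j=k+1}^n\frac2{j(j-1)}=\E(T_k)\ ,
\end{equation}
and for $k\ge2$ both have small variance:
\begin{align*}
 \Var(S_k)&\le\frac4{k(k-1)}-\frac4{k^2}\le\frac8{k^3}\ ,\\
 \Var(T_k)&=\sum_{j=k+1}^n\frac4{j^2(j-1)^2}
 \le\frac4{k^2}\sum_{j>k}\frac1{j(j-1)}=\frac4{k^3}\ .
\end{align*}
As $S_k$ and $T_k$ are independent, the Cauchy--Schwarz inequality gives
\[ \E|T_k-S_k|\le4k^{-3/2} \]
for $k\ge2$. The bound holds for $k=1$ too, because $S_1$ and $T_1$ are
positive with mean less than $2$.

The levels $\rho_i$ depend on $\sigma$ only, so they are independent of
$(S_k,T_k)_{1\le k<n}$. By \eqref{rho} and the triangle inequality,
\[ \E\,\Bigl|\sum_{i=1}^n(T_{\rho_i}-S_{\rho_i})\Bigr|
 \le n\sum_{k=1}^{n-1}\frac{k}{\binom n2}\cdot\frac4{k^{3/2}}
 =\frac8{n-1}\sum_{k=1}^{n-1}\frac1{\sqrt k}\le\frac{16}{\sqrt{n-1}}\ . \]
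In view of \eqref{sums} this is the assertion. \qed

\section{Proof of Proposition \ref{P3}}\label{S4}

We use Lindeberg's theorem (Billingsley (1995), Theorem 27.2) in the following
special case. For each $n$ let $B_1,\ldots,B_r$ be independent and centred,
where $r$ and the $B_j$ may depend on $n$. If $\sum_j\Var(B_j)\sim s_n^2$, and
if $|B_j|\le c_n$ for constants $c_n=o(s_n)$, then $\sum_jB_j/s_n\dto N(0,1)$.

First we truncate. Let $\hat Y_i:=\min(Y_i,\sqrt n)$ and
$Z_i:=\hat Y_i-\E(\hat Y_i)$. Since
$\E(Y_i-\hat Y_i)=\int_{\sqrt n}^\infty x^{-2}\,dx=n^{-1/2}$, we have
\[ \E\,\Bigl|\sum_{i=1}^n(Y_i-2)-\sum_{i=1}^nZ_i\Bigr|\le2\sqrt n\ . \]
Thus it suffices to show that $\sum_iZ_i/\sqrt{n\log n}\dto N(0,1)$.

Next we compute second moments. Given $\xi_1=u$, the variables $Y_1$ and $Y_2$
are independent, each with mean $\int_0^1(u\vee v)^{-1}dv=1-\log u$. Hence
\begin{align*}
 \E(\hat Y_1^2)&=\int_0^{\sqrt n}2x\,\PP(Y_1>x)\,dx=1+\log n\ ,\\
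 \E(\hat Y_1\hat Y_2)&\le\E(Y_1Y_2)=\int_0^1(1-\log u)^2\,du=5\ .
\end{align*}
Also $0\le\E(\hat Y_i)\le2$. So $\Var(Z_i)=\log n+O(1)$, and
$|\Cov(Z_i,Z_j)|\le5$ if $i$ and $j$ are neighbours on the circle. All other
pairs are independent. Consequently, uniformly in $I\subseteq\{1,\ldots,n\}$,
\begin{equation}\label{var}
 \Var\Bigl(\sum_{i\in I}Z_i\Bigr)=|I|\,\bigl(\log n+O(1)\bigr)\ .
\end{equation}

Finally we cut the circle into independent pieces. Let
$m:=\lceil(\log n)^{1/4}\rceil$, and let $J$ consist of $n$ and the multiples
of $m$ below $n$. Then $|J|=o(n)$, so by \eqref{var} the sum $\sum_{i\in J}Z_i$
has variance $o(n\log n)$ and may be dropped. The remaining terms form the sums
\[ B_j:=\sum_{a_{j-1}<i<a_j}Z_i\ ,\quad 1\le j\le r\ , \]
where $0=a_0<a_1<\cdots<a_r=n$ lists $\{0\}\cup J$. Here $B_j$ is a function of
the $\xi_i$ with $a_{j-1}\le i<a_j$. Since $\xi_0,\ldots,\xi_{n-1}$ are
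independent, so are $B_1,\ldots,B_r$. They are centred and satisfy
$|B_j|\le m\sqrt n=o(\sqrt{n\log n})$, and \eqref{var} gives
\[ \sum_{j=1}^r\Var(B_j)=(n-|J|)\bigl(\log n+O(1)\bigr)\sim n\log n\ . \]
Lindeberg's theorem applies with $s_n^2=n\log n$. This proves Proposition
\ref{P3}, and with it Theorem \ref{T1}. \qed

\begin{thebibliography}{99}

\bibitem{ADL} Achaz, G., Delaporte, C. and Lambert, A. (2014). Sample
genealogy and mutational patterns for critical branching populations.
arXiv:1407.7720.

\bibitem{A} Aldous, D. J. (1999). Deterministic and stochastic models for
coalescence (aggregation and coagulation): a review of the mean-field theory
for probabilists. \emph{Bernoulli} \textbf{5}, 3--48.

\bibitem{AP} Aldous, D. and Popovic, L. (2005). A critical branching process
model for biodiversity. \emph{Adv. Appl. Probab.} \textbf{37}, 1094--1115.

\bibitem{B} Billingsley, P. (1995). \emph{Probability and Measure}, 3rd ed.
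Wiley, New York.

\bibitem{DK} Dahmer, I. and Kersting, G. (2015). The internal branch lengths
of the Kingman coalescent. \emph{Ann. Appl. Probab.} \textbf{25}, 1325--1348.

\bibitem{DF} Disanto, F. and Fuchs, M. (2022). Distribution of external branch
lengths in Yule trees. arXiv:2208.04804.

\bibitem{DW} Disanto, F. and Wiehe, T. (2020). Measuring the external branches
of a Kingman tree: a discrete approach. \emph{Theor. Popul. Biol.}
\textbf{134}, 92--105.

\bibitem{FL} Fu, Y.-X. and Li, W.-H. (1993). Statistical tests of neutrality
of mutations. \emph{Genetics} \textbf{133}, 693--709.

\bibitem{G} Gernhard, T. (2008). New analytic results for speciation times in
neutral models. \emph{Bull. Math. Biol.} \textbf{70}, 1082--1097.

\bibitem{HR} Hoeffding, W. and Robbins, H. (1948). The central limit theorem
for dependent random variables. \emph{Duke Math. J.} \textbf{15}, 773--780.

\bibitem{J} Janson, S. (2009). Sorting using complete subintervals and the
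maximum number of runs in a randomly evolving sequence. \emph{Ann. Comb.}
\textbf{12}, 417--447.

\bibitem{JK} Janson, S. and Kersting, G. (2011). On the total external length
of the Kingman coalescent. \emph{Electron. J. Probab.} \textbf{16},
2203--2218. Preprint: The external lengths in Kingman's coalescent,
arXiv:1004.5011.

\bibitem{K} Kingman, J. F. C. (1982). The coalescent. \emph{Stochastic
Process. Appl.} \textbf{13}, 235--248.

\bibitem{P} Popovic, L. (2004). Asymptotic genealogy of a critical branching
process. \emph{Ann. Appl. Probab.} \textbf{14}, 2120--2148.

\bibitem{SS} Schweinsberg, J. and Shuai, Y. (2023). Asymptotics for the site
frequency spectrum associated with the genealogy of a birth and death process.
arXiv:2304.13851.

\end{thebibliography}

\end{document}
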